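# A short proof of Hausen's classification of complete orbit spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausen proved that the invariant open subsets of a normal affine torus variety that have a complete orbit space correspond to the coherent collections of vertices of its polyhedral divisor. We derive this from one computation with divisors and the valuative criterion, without the Altmann–Hausen structure theorems for fibres and orbits. The proof also simplifies the statement: every admissible collection is automatically coherent.

## 1. The theorem

We work over an algebraically closed field $K$ of characteristic zero. Let $M,N$ be dual lattices, $\sigma\subseteq N_{\mathbb Q}$ a pointed polyhedral cone, and $\omega\subseteq M_{\mathbb Q}$ its dual cone. Let $Y$ be a normal projective variety and
$$\mathfrak D=\sum_{i=1}^s\Delta_i\otimes D_i$$
a *proper polyhedral divisor* on $Y$. Here the $D_i$ are distinct prime divisors and the $\Delta_i\subseteq N_{\mathbb Q}$ are polyhedra with tail cone $\sigma$. Properness means that
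$$\mathfrak D(u)=\sum_i\mu_i(u)D_i,\qquad \mu_i(u)=\min\langle u,\Delta_i\rangle,$$
is a semiample $\mathbb Q$-Cartier divisor for all $u\in\omega$, and is big for $u$ in the interior $\omega^\circ$. Put
$$\mathcal A=\bigoplus_{u\in\omega\cap M}\mathcal O_Y(\mathfrak D(u)),\qquad A=\Gamma(Y,\mathcal A)=\bigoplus_u A_u .$$
Then $\widetilde X=\operatorname{Spec}_Y\mathcal A$ and $X=\operatorname{Spec}A$ are varieties with an action of $T=\operatorname{Spec}K[M]$ [AH, Theorem 3.1]. Let $\pi\colon\widetilde X\to Y$ and $r\colon\widetilde X\to X$ be the canonical maps.

The *orbit cone* $\omega(x)$ of $x\in X$ is generated by the degrees of the homogeneous elements of $A$ that do not vanish at $x$. For $\tilde x\in\pi^{-1}(y)$, the cone $\omega(\tilde x)$ is defined in the same way using the stalk $\mathcal A_y$.

A *collection* is a tuple $v=(v_1,\dots,v_s)$ of vertices $v_i\in\Delta_i$. For $y\in Y$, let $\Lambda_y$ be the normal quasifan of $\Delta_y=\sigma+\sum_{D_i\ni y}\Delta_i$. Since minima add under Minkowski sums, the normal cone of $\Delta_y$ at the point $v_y=\sum_{D_i\ni y}v_i$ is
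$$\lambda_y(v)=\{w\in\omega:\ \langle w,v_i\rangle=\mu_i(w)\text{ whenever }y\in D_i\}.\tag{1}$$
The point $v_y$ is a vertex exactly when this cone has full dimension. Every maximal cone of $\Lambda_y$ has the form (1).

Following [H], call $v$ *admissible* if $v_y$ is a vertex of $\Delta_y$ for all $y$. Call an admissible $v$ *coherent* if
$$\lambda_{y_2}(v)\in\Lambda_{y_1}\ \text{ and }\ \vartheta_u(y_1)=\vartheta_u(y_2)\text{ for some }u\in\lambda_{y_2}(v)^\circ\cap M$$
together imply $\lambda_{y_1}(v)=\lambda_{y_2}(v)$. Here
$$\vartheta_u\colon Y\to Y_u:=\operatorname{Proj}\bigoplus_{n\ge0}A_{nu}$$
is the morphism defined by $\mathfrak D(u)$. For admissible $v$, define the sets of closed points
$$\widetilde U(v)=\{\tilde x\in\widetilde X:\ \omega(\tilde x)=\lambda_{\pi(\tilde x)}(v)\},\qquad U(v)=r(\widetilde U(v)).$$

**Theorem.**

**(a)** *The map $v\mapsto U(v)$ is a bijection from the admissible collections onto the nonempty $T$-invariant open subsets $U\subseteq X$ that have a geometric quotient $U\to U/T$ with $U/T$ a complete variety.*

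**(b)** *Every admissible collection is coherent.*

Hausen's main theorem [H, Theorem 3.3] is statement (a) with "coherent" in place of "admissible". It follows from (a) and (b), with the same bijection.

## 2. Previous work and what is new

The only earlier proof I know at this level of generality is Hausen's. It rests on two structure theorems of Altmann and Hausen: the description of the fibres of $\pi$ [AH, 7.8 and 7.9] and of the orbits identified by $r$ [AH, 10.1]. Three lemmas [H, 2.1–2.3] transfer the problem from $X$ to $\widetilde X$, using Sumihiro's theorem, Zariski's main theorem and a lemma of Białynicki-Birula and Święcicka. The resulting subsets of $\widetilde X$ are then classified by a stratification argument.

Heinloth and Zhang [HZ] proved the related moment measure conjecture of Białynicki-Birula and Sommese [BS] for smooth proper varieties with a suitably positive line bundle. They use equivariant cohomology and the existence theorem for good moduli spaces. Their theorem does not cover arbitrary normal affine varieties.

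Two things are new here.

1. **The proof.** We glue the GIT quotients of $X$ and apply the valuative criterion to the result. The two structure theorems are replaced by a single divisor identity, equation (3) below. There is no transfer of quotients to $\widetilde X$ and no stratification. The space $\widetilde X$ appears only at the end, to match our bijection with Hausen's formula. We use no result of [H], and from [AH] only the finite generation that is needed to state the theorem.
2. **Part (b).** Hausen notes this when $\mathfrak D(u)$ is ample for all $u\in\omega^\circ$. To my knowledge the general case is new. It shows that the classification depends only on the polyhedra $\Delta_i$ and on which subfamilies of the $D_i$ have a common point.

Some ideas come from earlier work. The description of semistable sets by orbit cones is as in [BH]. The glued quotient is the homogeneous spectrum of Brenner and Schröer [BrS], whose relevance is pointed out in the introduction of [H]. The principle that a complete quotient selects one orbit from each degeneration of the general orbit underlies [BS], and it appears in valuative form in [HZ].

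## 3. Notation and standard facts

Points need not be closed unless we say so. This does not affect admissibility, since for each $y$ there is a closed point lying on exactly the same $D_i$. "Complete" includes "separated".

For $0\ne f\in A_u$, let $Z(f)=\operatorname{div}f+\mathfrak D(u)\geq 0$. We write $y\in Z(f)$ if $y$ lies in the support of this divisor. For $u\in\omega\cap M$, let
$$X_u=\bigcup_{n>0,\ f\in A_{nu}}X_f=\{x\in X:\ u\in\omega(x)\}.$$
We use three textbook facts.

**(F1)** The affine quotient maps $X_f\to\operatorname{Spec}(A_f)_0=D_+(f)$ form a good quotient $p_u\colon X_u\to Y_u$. It is surjective, and it is geometric if all orbits in $X_u$ have the same dimension.

**(F2)** The map $\vartheta_u$ is a surjective morphism of projective varieties, and $\vartheta_u^{-1}(D_+(f))=Y\setminus Z(f)$. It is birational if $\mathfrak D(u)$ is big. It satisfies $\vartheta_{u*}\mathcal O_Y=\mathcal O_{Y_u}$, so its fibres are connected. These are the usual properties of the morphism of a semiample divisor; see [L, §2.1] and [Har, III.11.3].

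**(F3)** An integral scheme $V$ of finite type over $K$ is complete if and only if every valuation ring of $K(V)/K$ has exactly one centre on $V$. See [Har, Exercise II.4.5] and [St, Tag 0894].

Call $u\in\omega^\circ\cap M$ *generic* if it attains its minimum on each $\Delta_i$ at a single vertex $v_i^u$. This defines a collection $v^u$. Genericity excludes only finitely many hyperplanes, so every full-dimensional subcone of $\omega$ contains a generic vector.

Write $v\sim_y v'$ if $v_i=v'_i$ whenever $y\in D_i$. For generic $u$, formula (1) gives
$$v\sim_y v^u\iff u\in\lambda_y(v)\iff u\text{ is an interior point of }\lambda_y(v)\text{ in }M_{\mathbb Q}.\tag{2}$$
The second equivalence holds because vectors near $u$ select the same vertices as $u$. Thus $v$ is admissible if and only if the open sets
$$G_u(v)=\{y\in Y:\ v\sim_y v^u\}=Y\setminus\bigcup_{v_i\ne v_i^u}D_i\qquad(u\text{ generic})$$
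cover $Y$.

## 4. Comparing the GIT quotients

**Lemma 1.** *Let $\lambda$ be a maximal cone of $\Lambda_y$, let $u\in\lambda^\circ\cap M$, and let $x\in X_u$ satisfy $p_u(x)=\vartheta_u(y)$. Then $\omega(x)=\lambda$, and $p_w(x)=\vartheta_w(y)$ for all $w\in\lambda\cap M$.*

*Proof.* We claim that for all $w\in\omega\cap M$ and $0\neq g\in A_w$,
$$g(x)\ne0\iff w\in\lambda\ \text{ and }\ y\notin Z(g).$$
Write $\lambda=\lambda_y(v)$, and choose $n>0$ with $nu-w\in\lambda$. By semiampleness there are $m>0$ and $h\in A_{m(nu-w)}$ with $y\notin Z(h)$. Since both $nu$ and $nu-w$ lie in $\lambda$, we have, near $y$,
$$Z(g^mh)=mZ(g)+m\sum_{D_i\ni y}\bigl(\langle w,v_i\rangle-\mu_i(w)\bigr)D_i .\tag{3}$$
All terms are effective, and the sum is zero exactly when $w\in\lambda$. As $g^mh$ has degree $mnu$, the hypothesis $p_u(x)=\vartheta_u(y)$ gives
$$(g^mh)(x)\ne0\iff y\notin Z(g^mh)\iff w\in\lambda\ \text{ and }\ y\notin Z(g).$$
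This proves "$\Leftarrow$" in the claim, for every $g$. Applying that implication to $h$ gives $h(x)\ne0$, and then "$\Rightarrow$" follows too.

The claim and semiampleness give $\omega(x)=\lambda$. For $w\in\lambda\cap M$, the claim shows that $p_w(x)$ and $\vartheta_w(y)$ lie in the same basic open sets of $Y_w$, so they are equal. ∎

Let $W$ be the union of the $X_u$ for generic $u$. Then $x\in W$ if and only if $\omega(x)$ has full dimension. Indeed, a full-dimensional $\omega(x)$ contains a generic vector. Conversely, if $x\in X_u$ with $u$ generic, choose $y$ with $\vartheta_u(y)=p_u(x)$ and apply Lemma 1 to $\lambda_y(v^u)$.

The stabilizer of a closed point $x$ is the common kernel of the characters generating $\omega(x)$. So $W$ is the union of the orbits of dimension $\dim T$, and $p_u$ is a geometric quotient for generic $u$. Geometric quotients are unique and restrict to invariant open subsets. These $p_u$ therefore glue to a geometric quotient
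$$p\colon W\to Q,$$
where $Q$ is an integral, possibly nonseparated, scheme of finite type. It is covered by the open subsets $Y_u$, and $p^{-1}(Y_u)=X_u$.

We regard the $\vartheta_u$, for generic $u$, as birational morphisms $Y\to Q$. They all induce the same identification $K(Q)=K(Y)$: a ratio of two elements of $A$ of equal degree goes to the same ratio in $K(Y)$.

If a nonempty invariant open set $U\subseteq X$ has a geometric quotient, the general fibre has dimension $\dim T$. By semicontinuity of fibre dimension, so does every orbit in $U$. Hence $U\subseteq W$ and $U/T=p(U)$. *The sets to be classified are therefore the $p^{-1}(V)$, with $V\subseteq Q$ nonempty, open and complete.*

**Lemma 2.** *For generic $u,w$ and $y\in Y$,*
$$\vartheta_u(y)\in Y_w\iff v^u\sim_y v^w\iff\vartheta_u(y)=\vartheta_w(y).$$

*Proof.* Choose $x\in X_u$ with $p(x)=\vartheta_u(y)$. The first condition says that $w\in\omega(x)$. By Lemma 1 we have $\omega(x)=\lambda_y(v^u)$, so by (2) this is equivalent to the second. When it holds, Lemma 1 gives $p(x)=\vartheta_w(y)$, which is the third. The third clearly implies the first. ∎

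**Lemma 3.** *A nonempty open set $V\subseteq Q$ is complete if and only if, for every $y\in Y$, it contains exactly one point of the set $\{\vartheta_u(y): u\text{ generic}\}$.*

*Proof.* Each valuation ring of $K(Y)/K$ has a unique centre $y$ on $Y$, and every $y$ occurs as such a centre. The unique centre of that ring on the projective variety $Y_u$ is $\vartheta_u(y)$. So the given set is its set of centres on $Q$. Apply (F3). ∎

## 5. The classification

**Proposition 4.** *The relation*
$$\vartheta_u^{-1}(V)=G_u(v)\quad\text{for all generic }u\tag{4}$$
*is a bijection between the nonempty complete open sets $V\subseteq Q$ and the admissible collections $v$.*

*Proof.* **From $V$ to $v$.** Let $\eta_i$ be the generic point of $D_i$. By Lemma 3 there is a generic $u$ with $\vartheta_u(\eta_i)\in V$. Relation (4) forces $v_i=v_i^u$, and we take this as the definition of $v_i$. By Lemmas 3 and 2 it does not depend on the choice of $u$.

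If $\vartheta_u(y)\in V$, then the open set $\vartheta_u^{-1}(V)$ contains $\eta_i$ for every $D_i\ni y$. Hence $v\sim_y v^u$.

Conversely, suppose $v\sim_y v^u$. By Lemma 3, choose a generic $w$ with $\vartheta_w(y)\in V$. Then $v^w\sim_y v\sim_y v^u$, so $\vartheta_u(y)=\vartheta_w(y)\in V$ by Lemma 2.

This proves (4). The sets $\vartheta_u^{-1}(V)$ cover $Y$ by Lemma 3, so $v$ is admissible.

**From $v$ to $V$.** Write $G_u=G_u(v)$. As the sets $Y_u=\vartheta_u(Y)$ cover $Q$, relation (4) forces
$$V=\bigcup_{u\text{ generic}}\vartheta_u(G_u),\tag{5}$$
and we take this as the definition of $V$.

We first show that $G_u$ is a union of fibres of $\vartheta_u$. Let $F$ be a fibre and let $w$ be generic. By Lemma 2, the relation $v^u\sim_y v^w$ holds either for all $y\in F$ or for none. Accordingly, $F\cap G_w$ is either equal to $F\cap G_u$ or disjoint from it. The open sets $G_w$ cover $Y$, so $F\cap G_u$ is open and closed in $F$. As $F$ is connected, $F\cap G_u$ is empty or all of $F$.

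It follows that $\vartheta_u(G_u)=Y_u\setminus\vartheta_u(Y\setminus G_u)$. This set is open because $\vartheta_u\colon Y\to Y_u$ is a closed map. So $V$ is open.

If $y\in G_w$ and $\vartheta_w(y)\in Y_u$, then Lemma 2 gives $y\in G_u$ and $\vartheta_w(y)=\vartheta_u(y)$. Hence $V\cap Y_u=\vartheta_u(G_u)$. Since $G_u$ is a union of fibres, (4) follows.

Finally, each $y$ lies in some $G_u$, and by Lemma 2 all such $u$ give the same point $\vartheta_u(y)$. By (4) and Lemma 3, $V$ is complete. ∎

## 6. Proof of the theorem

It remains to compare Proposition 4 with the definitions of Section 1.

**Proof of (a).** Let $V$ correspond to $v$. We must show that $U(v)=p^{-1}(V)$. In this proof all points are closed.

Let $y\in Y$ and $u\in\omega\cap M$. Choose $n>0$ and $f\in A_{nu}$ with $y\notin Z(f)$. For each $k>0$, the part of $\mathcal A_y$ of degree $knu$ is the free module $\mathcal O_{Y,y}f^k$. This has three consequences for points $\tilde x\in\pi^{-1}(y)$.

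1. We have $u\in\omega(\tilde x)$ if and only if $f(\tilde x)\ne0$. Since $f\in A$ and $u$ was arbitrary, $\omega(\tilde x)=\omega(r(\tilde x))$.
2. If $f(\tilde x)\neq0$, then $p_u(r(\tilde x))=\vartheta_u(y)$, because $g(\tilde x)=(g/f^k)(y)\,f(\tilde x)^k$ for all $g\in A_{knu}$.
3. Some $\tilde x$ satisfies $f(\tilde x)\ne0$, because $f$ is not nilpotent in $\mathcal A_y/\mathfrak m_y\mathcal A_y$.

Now let $u$ be generic and $y\in G_u(v)$, so that $u\in\lambda_y(v)^\circ$. By items 1 and 2 and Lemma 1, we have $\omega(\tilde x)=\lambda_y(v)$ if and only if $f(\tilde x)\neq0$. So the invariant set $\widetilde U(v)\cap\pi^{-1}(y)$ is nonempty, by item 3. By item 2, the equivariant map $r$ sends it into, and hence onto, the orbit $p^{-1}(\vartheta_u(y))$. Taking the union over all such $u$ and $y$ and using (5) gives $U(v)=p^{-1}(V)$. ∎

**Proof of (b).** Let $v$ be admissible. Suppose that $\lambda=\lambda_{y_2}(v)$ belongs to $\Lambda_{y_1}$, and that $\vartheta_u(y_1)=\vartheta_u(y_2)$ for some $u\in\lambda^\circ\cap M$. Choose $x\in X_u$ over this point and a generic $w\in\lambda$. Lemma 1, applied at $y_1$ and at $y_2$, gives
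$$\vartheta_w(y_1)=p_w(x)=\vartheta_w(y_2).$$
By (2) we have $y_2\in G_w(v)$, so (4) gives $y_1\in G_w(v)$. Thus the point $w\in\lambda$ is interior to $\lambda_{y_1}(v)$. Both are maximal cones of $\Lambda_{y_1}$, so they are equal. ∎

**Remark.** Connectedness of fibres was used only once, to show that $G_u$ is a union of fibres. For Hausen's original statement even this can be omitted. Suppose that $v$ is coherent, and that $y_1$ and $y_2\in G_u$ are closed points with $\vartheta_u(y_1)=\vartheta_u(y_2)=p_u(x)$. Lemma 1 gives $\lambda_{y_2}(v)=\omega(x)=\lambda_{y_1}(v^u)\in\Lambda_{y_1}$. Coherence then gives $u\in\lambda_{y_1}(v)$, that is, $y_1\in G_u$.
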